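\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Sd}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sk}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Power tails for multivariate smoothing transforms]{Sharp Conditions for Power Tails of Fixed Points of Multivariate Smoothing Transformations}
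\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\in\Rd$ have the same law as $\sum_{i=1}^N A_iX_i+Q$, where the $X_i$ are i.i.d.\ copies of $X$, independent of the random matrices $A_i$ and the random vector $Q$. The joint law of $(N,Q,(A_i))$ is arbitrary, and the matrices may be singular, reducible or non-proximal. Let $\beta$ be the Kesten exponent and $W=\sum_i\|A_i\|^\beta$. We prove that
$$\liminf_{t\to\infty}t^\beta\,\P(|X|>t)>0$$
for every nondegenerate fixed point as soon as $\E W\log^+W<\infty$. We then give conditions for the matching upper bound and show that, in the nonarithmetic case, they imply multivariate regular variation. For irreducible matrices and $\beta\notin\{1,2\}$, each of our two moment conditions is necessary given the other. The results also strengthen known theorems in the special cases $d=1$ and $N=1$.
\end{abstract}

\maketitle

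\section{Introduction}

\subsection{The smoothing transform}
Let $d\ge1$ and let $\A=(Q,(A_i)_{i\ge1})$ consist of a random vector in $\Rd$ and random real $d\times d$ matrices, with $A_i=0$ for all $i$ beyond an a.s.\ finite index $N$. A random vector $X$ is a \emph{fixed point} of the associated smoothing transform if
\begin{equation}\label{eq:SFPE}
X\ \text{ has the same law as }\ S:=\sum_{i=1}^NA_iX_i+Q,
\end{equation}
the $X_i$ being i.i.d.\ copies of $X$, independent of $\A$. The moments of products of the weights are governed by a log-convex function $m$, defined in Section \ref{sec:notation}; for $d=1$ it is $m(p)=\E\sum_i|A_i|^p$. If $m$ reaches the level $1$ from below at $\beta$, one expects that
\begin{equation}\label{eq:limit}
\lim_{t\to\infty}t^\beta\,\P(|X|>t)=K\in(0,\infty).
\end{equation}
Our aim is to find out which hypotheses this really requires.

\subsection{The univariate case}
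For $d=1$, the relation \eqref{eq:limit} goes back to Kesten \cite{Kesten} and Goldie \cite{Goldie} when $N=1$, and to Guivarc'h \cite{Gui} and Liu \cite{Liu} when $A_i\ge0$ and $Q=0$. Jelenkovi\'c and Olvera-Cravioto \cite{JO1,JO2} obtained the limit for general $\A$. Among their assumptions are $\E(\sum|A_i|)^\beta<\infty$ if $\beta>1$, and $\E(\sum|A_i|^{\beta/(1+\eps)})^{1+\eps}<\infty$ if $\beta\le1$. Positivity of $K$ was proved in \cite{ADM} with moments of order $\beta+\eps$, in \cite{JO3} under a nondegeneracy condition on $Q$, and in \cite{BDZ} for fixed $N$ and i.i.d.\ weights.

\subsection{The multivariate case}
For $N=1$, nonnegative matrices were treated in \cite{Kesten} and similarities in \cite{BDGHU}. Guivarc'h and Le Page \cite[Theorem C]{GL} proved regular variation for invertible, strongly irreducible and proximal matrices, assuming that $|Q|^{\beta+\eps}$ and $\|A_1\|^\beta(\|A_1\|\vee\|A_1^{-1}\|)^\eps$ are integrable. Diagonal and triangular matrices have been studied separately \cite{Damek,DZ,MS}. In the triangular case, logarithmic factors may appear in \eqref{eq:limit}.

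With branching, the limit was obtained for particular classes of matrices in \cite{BDGM,BDMM,Mirek}. The work closest to ours is that of Buraczewski and Mentemeier \cite{BM}. Their main theorem asserts $\liminf t^\beta\P(\sk{u,X}>t)>0$ for three classes of matrices, under moment conditions of order $\beta+\eps$. It requires that either $N$ is constant and the weights are bounded, or the weights are i.i.d.\ given $N$ and independent of $Q$. The authors point out that they could not remove this dichotomy.

\subsection{What is proved here?}
We prove the lower bound for arbitrary dependence and arbitrary matrices, under a single $L\log L$ condition and with no moments of $Q$ or $X$ (Theorem \ref{thm:lower}). We then obtain the upper bound and multivariate regular variation (Theorem \ref{thm:main}). There the geometric hypotheses of earlier papers are replaced by one boundedness condition. Theorem \ref{thm:sharp} shows that this condition is necessary and that the moment conditions are sharp. It also shows that the theorem of \cite{BM} needs the additional assumption $\E N\log N<\infty$, see Remark \ref{rem:BM}.

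\section{Notations}\label{sec:notation}

We use the Euclidean norm $|\cdot|$, its unit sphere $\Sd$, and the operator norm $\|\cdot\|$. The transpose of $a$ is $a^*$, and $\Rd_\ge=[0,\infty)^d$. The letters $c,C$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{The mean measure}
Put
$$\mu:=\E\sum_{i:A_i\ne0}\delta_{A_i},\qquad U:=\sum_{n\ge0}\mu^n,\qquad W_p:=\sum_i\|A_i\|^p .$$
Here $\mu^n$ is the $n$-th convolution power of $\mu$, restricted to nonzero matrices, and $\mu^0=\delta_I$. The measure $\mu$ may be infinite. The sequence $m_n(p):=\int\|a\|^p\mu^n(da)$ is submultiplicative. When $\E W_p<\infty$ we set $m(p):=\lim_n m_n(p)^{1/n}=\inf_nm_n(p)^{1/n}$. Our standing assumption is:
\begin{equation}\tag{StA}
\text{there are $0<s<\beta$ with $\E W_s+\E W_\beta<\infty$ and $m(s)<1=m(\beta)$.}
\end{equation}
By log-convexity we may increase $s$. So we assume that $s>1$ if $\beta>1$, and $s>2$ if $\beta>2$. We write $W:=W_\beta$. Note that $\int\|a\|^sU(da)<\infty$ and that $m_n(\beta)\ge1$ for all $n$.

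\subsection{Geometry}
Let $\Gamma$ be the closed semigroup generated by $\supp\mu$ and $I$, and let $\Gamma^*$, $\mu^*$ be the images of $\Gamma$, $\mu$ under transposition. We call $\Gamma$ \emph{irreducible} if it has no invariant subspace other than $\{0\}$ and $\Rd$. We call it \emph{primitive} if it consists of nonnegative matrices and contains a \emph{positive} one, i.e.\ one with all entries positive. A matrix is \emph{proximal} if it has a nonzero, algebraically simple eigenvalue exceeding all others in modulus. Define
$$V_0:=\Big\{x:\int|ax|^\beta U(da)<\infty\Big\},\qquad E_0:=\Big\{u:\int|a^*u|^\beta U(da)<\infty\Big\}.$$
These are subspaces, invariant under $\Gamma$ and $\Gamma^*$ respectively. They are proper because $m_n(\beta)\ge1$. In particular both are $\{0\}$ if $\Gamma$ is irreducible.

A function $F$ with $F(0)=0$ is \emph{harmonic} if $F(x)=\int F(ax)\mu(da)$ for all $x$. It is \emph{$z$-homogeneous} if $F(rx)=r^zF(x)$ for all $r>0$. We say that $\mu$ is \emph{nonarithmetic} if, for every real $\theta\neq0$, the only $(\beta+i\theta)$-homogeneous harmonic function on $\Rd$ which is H\"older continuous on $\Sd$ is zero. Lemma \ref{lem:nonarith} gives concrete criteria.

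\subsection{Fixed points}
For a fixed point $X$, let $E_X$ be the space of all $u$ such that $\sk{u,X}$ is a.s.\ constant. A sum of independent variables is constant only if each of them is. Conditioning on $\A$ in \eqref{eq:SFPE} therefore shows that $E_X$ is $\Gamma^*$-invariant.

We call $X$ \emph{nondegenerate} if $E_X\subset E_0$. This holds whenever $X$ is not concentrated on an affine hyperplane. For irreducible $\Gamma$ it just means that $X$ is not constant. We call $X$ \emph{attracting} if $\E|X|^p<\infty$ for all $p<\beta$. In that case we put $x_*:=\E X$ if $\beta>1$, and $x_*:=0$ if $\beta\le1$.

\section{Statement of Results}

Assumption (StA) is in force throughout. We consider three conditions:
\begin{align}
&\E\, W\log^+W<\infty,\tag{L}\\
&\E\Big|Q+\sum_iA_ix_*\Big|^\beta<\infty\quad\text{and}\quad\E\Big(\sum_i\|A_i\|^2\Big)^{\beta/2}<\infty,\tag{M}\\
&\sup_n m_n(\beta)<\infty.\tag{B}
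\end{align}
The second half of (M) is automatic for $\beta\le2$. Condition (B) is automatic if $\Gamma$ is irreducible or primitive (Lemma \ref{lem:classical}).

\begin{thm}\label{thm:lower}
Assume {\rm(L)} and let $X$ be any nondegenerate fixed point. Then
$$\liminf_{t\to\infty}t^\beta\,\P(|\sk{u,X}|>t)>0\qquad\text{for all }u\in\Sd\setminus E_0 .$$
If the convex cone generated by $\Gamma^*u$ is dense in $\Rd$, then also
\begin{equation}\label{eq:onesided}
\liminf_{t\to\infty}t^\beta\,\P(\sk{u,X}>t)>0 .
\end{equation}
\end{thm}

\begin{thm}\label{thm:main}
Let $X$ be a nondegenerate attracting fixed point and assume {\rm(L)}, {\rm(M)} and {\rm(B)}. Then $\P(|X|>t)\asymp t^{-\beta}$ for $t\ge1$.

If in addition $\mu$ is nonarithmetic, there is a nonzero Radon measure $\Lambda$ on $\Rd\setminus\{0\}$, with $\Lambda(r\,\cdot)=r^{-\beta}\Lambda$, such that
$$\lim_{t\to\infty}t^\beta\,\P(X\in tB)=\Lambda(B)$$
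for every Borel set $B$ bounded away from $0$ with $\Lambda(\partial B)=0$. In particular \eqref{eq:limit} holds, and $K(u):=\lim_t t^\beta\P(\sk{u,X}>t)$ exists for all $u\in\Sd$. Moreover, $K(u)+K(-u)>0$ if and only if $u\notin E_0$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $X$ be a nondegenerate fixed point.
\begin{enumerate}[\rm(a)]
\item Assume {\rm(L)} and $\limsup_t t^\beta\P(|X|>t)<\infty$. Then $X$ is attracting and {\rm(B)} holds. If $\Gamma$ is irreducible, {\rm(M)} holds as well.
\item Let $\Gamma$ be irreducible, $\beta\notin\{1,2\}$ and $X$ attracting, and assume {\rm(M)}. If {\rm(L)} fails, then $\liminf_tt^\beta\P(|X|>t)=0$.
\end{enumerate}
\end{thm}

Thus, for irreducible $\Gamma$, $\beta\notin\{1,2\}$ and nonconstant attracting $X$, \emph{any two of the properties {\rm(L)}, {\rm(M)} and $\P(|X|>t)\asymp t^{-\beta}$ imply the third.} We make no claim about the necessity of (L) for $\beta\in\{1,2\}$, and we do not determine the order of the tail when (B) fails.

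The next statement covers the classes of matrices considered in \cite{BM}. Their condition $(C)$ falls under (a), and their conditions \textit{(i-p,o)} and \textit{(id)} fall under (b).

\begin{cor}\label{cor:BM}
Assume {\rm(L)} and let $X$ be a nonconstant fixed point. Then \eqref{eq:onesided} holds
\begin{enumerate}[\rm(a)]
\item for all $u\in\Sd\cap\Rd_\ge$, if $\Gamma$ is primitive and $Q,X\in\Rd_\ge$;
\item for all $u\in\Sd$, if $\Gamma^*$ is irreducible and preserves no proper closed convex cone.
\end{enumerate}
\end{cor}

\begin{rem}\label{rem:BM}
In the case (N-fixed) of \cite{BM}, $W$ is bounded, so (L) holds. In their case (N-random), Jensen's inequality shows that (L) is equivalent to $\E N\log N<\infty$, while only $\E N<\infty$ is assumed there. The extra condition cannot be omitted.

Indeed, let $\E N=2$ and $\E N\log N=\infty$. Let $\zeta_i$ be i.i.d.\ lognormal variables, independent of $N$, with $2\,\E\zeta_1^p=2^{(1-2p)(1-4p)}$. Take $d=1$, $Q=1$ and $A_i=\zeta_i$ for $i\le N$. Then $m(1/4)=m(1/2)=1$, and $X=\sum_v\Pi_v$ (see Section \ref{sec:wbp}) is an attracting fixed point with $\beta=1/2$. All hypotheses of \cite[Theorem 3.1]{BM} hold, but $\liminf t^{1/2}\P(X>t)=0$ by Theorem \ref{thm:sharp}(b). For an example with $d>1$, multiply $\zeta_i$ by the matrix with all entries $1/d$, and $Q$, $X$ by the vector $(1,\dots,1)$.
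\end{rem}

\begin{rem}
For $N=1$, conditions (L) and (M) become $\E\|A_1\|^\beta\log^+\|A_1\|<\infty$ and $\E|Q|^\beta<\infty$. The unique fixed point is then attracting. So Theorem \ref{thm:main} is Kesten's theorem under the one-dimensional moment conditions of \cite{Goldie}, for all nonarithmetic matrix laws satisfying (B). By Theorem \ref{thm:sharp}(a), the conclusion fails without (B).
\end{rem}

\subsection{Structure of the paper}
Section \ref{sec:wbp} introduces the weighted branching process and outlines the argument. Section \ref{sec:first} constructs harmonic functions and bounds $U$. The lower bounds are proved in Section \ref{sec:lower}. Sections \ref{sec:renewal} and \ref{sec:step} provide a renewal theorem and an estimate for one step of the recursion. These are combined in Section \ref{sec:proof} to prove Theorem \ref{thm:main}. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

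\section{Weighted branching process}\label{sec:wbp}

\subsection{Iterating the equation}
Attach to each finite word $v\in\bigcup_{n\ge0}\N^n$ a copy $\A_v=(Q_v,(A_{vi})_{i\ge1})$ of $\A$ and a copy $X_v$ of $X$, all independent. Put $\Pi_\emptyset=I$, $\Pi_{vi}=\Pi_vA_{vi}$ and $\F_n=\sigma(\A_v:|v|<n)$. In each generation only finitely many $\Pi_v$ are nonzero, and $\E\sum_{|v|=n}f(\Pi_v)=\int f\,d\mu^n$ for $f\ge0$ with $f(0)=0$. Every open set meeting $\Gamma$ contains some $\Pi_v$ with positive probability. For each $n$,
$$Y_n:=\sum_{|v|<n}\Pi_vQ_v+\sum_{|v|=n}\Pi_vX_v$$
has the law of $X$.

Let $\tau_n$ be a conditional median of $\sum_{|v|<n}|\Pi_vQ_v|+\sum_{|v|=n}|\Pi_vX_v|$ given $\F_n$. For $u\in\Sd$ and $t>\tau_n$,
\begin{equation}\label{eq:jump}
\P(\sk{u,Y_n}>t\mid\F_n)\ge\frac12\sum_{|v|=n}\P(\sk{\Pi_v^*u,X_v}>2t\mid\F_n).
\end{equation}
To see this, consider the event that $\sk{u,\Pi_vX_v}>2t$ while the norms of all other terms of $Y_n$ sum to at most $t$. These events are disjoint for different $v$, and each implies $\sk{u,Y_n}>t$. Adding \eqref{eq:jump} for $u$ and $-u$ gives the same inequality with absolute values.

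\subsection{A martingale inequality}
Let $\Phi(x)=|x|^2\wedge|x|$. If $(M_k)$ is a martingale in $\Rd$ with $M_0=0$, then
\begin{equation}\label{eq:mart}
\E\,\Phi(M_n)+\P\Big(\max_{k\le n}|M_k|>1\Big)\le C\sum_{k=1}^n\E\,\Phi(M_k-M_{k-1}).
\end{equation}
Indeed, $\phi(x)=\sqrt{1+|x|^2}-1\asymp\Phi(x)$ is convex with bounded first and second derivatives. Hence $\phi(x+y)\le\phi(x)+\sk{\nabla\phi(x),y}+C\Phi(y)$. Sum this along the martingale and apply Doob's inequality to $\phi(M_k)$.

\subsection{Outline of the proof}
For the lower bound, we compare $|\sk{u,X}|$ with $\sup_v|\Pi_v^*u|$. Comparison with a maximum was used for $d=1$ in \cite{Goldie,JO3}. We estimate the supremum by stopping an additive martingale, and (L) enters much as in Biggins' theorem \cite{Biggins}.

For the limit we follow the implicit renewal scheme of \cite{Goldie,JO1}. The idea of deriving homogeneity from a Choquet--Deny property is taken from \cite{GL}. The spectral gap used there is not available in our setting, and we replace it by equicontinuity and almost periodicity.

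\section{First estimates}\label{sec:first}

All results of this section apply also to $\mu^*$, with $\Gamma^*$ and $E_0$ in place of $\Gamma$ and $V_0$, because $\mu^*$ has the same $m_n$.

\subsection{Harmonic gauges}
A \emph{gauge} on a subspace $V$ is an even, $\beta$-homogeneous function $h\ge0$ such that $h^{1/(\beta\vee1)}$ is subadditive. Its zero set $\ker h$ is a subspace, and $h\asymp\dist(\cdot,\ker h)^\beta$. By subadditivity, a family of gauges which is uniformly bounded on $\Sd\cap V$ is equicontinuous on bounded sets. Harmonic gauges are closely related to the eigenfunctions of \cite{Kesten,GL} and to the invariant norms of \cite{Protasov}.

\begin{lem}\label{lem:gauge}
Every $\Gamma$-invariant subspace $V\not\subset V_0$ carries a harmonic gauge $h\neq0$ with $\ker h\supset V\cap V_0$. The space $\ker h$ is invariant, and for $x\in V$, $a\in\Gamma$, $t>0$,
\begin{equation}\label{eq:gauge}
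h(ax)\le C\|a\|^\beta h(x),\qquad U\{a:h(ax)>t\}\le C\,h(x)/t .
\end{equation}
If {\rm(B)} holds and $V=\Rd$, then $\ker h=V_0$.
\end{lem}

\begin{proof}
For $0<z<1$, the function $g_z(x)=\sum_nz^n\int|ax|^\beta\mu^n(da)$ is a gauge, and
$$z\int g_z(ax)\mu(da)=g_z(x)-|x|^\beta .$$
Its maximum $c_z$ on $\Sd\cap V$ tends to infinity as $z\uparrow1$. Let $h$ be a locally uniform limit of $g_z/c_z$ on $V$ along a sequence $z\uparrow1$. Then $h$ is a nonzero harmonic gauge vanishing on $V\cap V_0$. Harmonicity makes $\ker h$ invariant, and this gives the first inequality.

For the second, stop the path $x,a_1x,a_2a_1x,\dots$, weighted by the product measures $\mu^{\otimes n}$, when $h$ first exceeds $t$. Let $\omega$ be the resulting measure of stopping positions. Harmonicity gives $\int h\,d\omega\le h(x)$. Hence
$$U\{h(ax)>t\}\le\iint\Big(\frac{h(ay)}t\Big)^{s/\beta}U(da)\,\omega(dy)\le C\int\Big(\frac{h(y)}t\Big)^{s/\beta}\omega(dy)\le C\,\frac{h(x)}t .$$

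Under (B) we have $c_z\le C/(1-z)$. So $(1-z)g_z\to0$ on $\ker h$ along our sequence. The submultiplicative sequence $\int\|a|_{\ker h}\|^\beta\mu^n(da)$ then has infimum $0$, and so decays geometrically. Thus $\ker h\subset V_0$.
\end{proof}

\begin{lem}\label{lem:U}
Let $\pi$ be the orthogonal projection onto $V_0^\perp$. Then {\rm(B)} holds if and only if $\sup_n\int\|\pi a\|^\beta\mu^n(da)<\infty$. In this case
\begin{equation}\label{eq:U}
U\{\|a\|>t\}\le Ct^{-p}\qquad\text{for all }t>0,\ p\in[s,\beta].
\end{equation}
\end{lem}

\begin{proof}
Let $\pi_0=I-\pi$. The sequence $\eps_n=\int\|a\pi_0\|^\beta\mu^n(da)$ is submultiplicative and summable, so it decays geometrically. For $a\in\Gamma$ we have $\pi_0a-a\pi_0=\pi_0a\pi$. Telescoping gives
$$a_1\cdots a_n=\pi a_1\cdots a_n+a_1\cdots a_n\pi_0+\sum_{k=1}^n(a_1\cdots a_{k-1}\pi_0)\,a_k\,(\pi a_{k+1}\cdots a_n).$$
The equivalence follows from the triangle inequality for the metric of $L^\beta(\mu^{\otimes n})$.

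Under (B), Lemma \ref{lem:gauge} gives $U\{\|\pi a\|>t\}\le Ct^{-\beta}$. If $\|a_1\cdots a_n\|>t$, then one of the first two terms has norm above $t/3$, or for some $k$ the $k$-th summand has norm above $t/(6k^2)$. Summing over $n$,
$$U\{\|a\|>t\}\le Ct^{-\beta}\Big(1+\sum_n\eps_n+m_1(\beta)\sum_kk^{2\beta}\eps_{k-1}\Big).$$
This is \eqref{eq:U} for $p=\beta$. The case $p=s$ is Markov's inequality, and the intermediate cases follow.
\end{proof}

\subsection{The classical settings}

\begin{lem}\label{lem:classical}
If $\Gamma$ is irreducible or primitive, then {\rm(B)} holds. In the primitive case, moreover:
\begin{enumerate}[\rm(i)]
\item an invariant subspace $V$ lies in $V_0$ if and only if $V\cap\Rd_\ge=\{0\}$;
\item if $Q\in\Rd_\ge$, every fixed point $X\not\equiv0$ with values in $\Rd_\ge$ is nondegenerate.
\end{enumerate}
\end{lem}

\begin{proof}
Let $h$ be the gauge on $\Rd$ constructed in Lemma \ref{lem:gauge}. If $\Gamma$ is irreducible, then $h\asymp|\cdot|^\beta$, and harmonicity gives (B).

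Let $\Gamma$ be primitive, and write $\bar x=(|x_1|,\dots,|x_d|)$. By construction, $h(x)\le h(y)$ if $\bar x\le y$ coordinatewise. If $\ker h$ contained a nonzero vector of $\Rd_\ge$, it would contain a positive vector, forcing $h=0$. Hence $h\asymp|\cdot|^\beta$ on $\Rd_\ge$. This gives (B) and $V_0\cap\Rd_\ge=\{0\}$.

Now let $V$ be invariant with $V\cap\Rd_\ge=\{0\}$, and let $\mu^n$ charge the positive matrices. Every $x\in V\setminus\{0\}$ has entries of both signs. So $h(\overline{ax})\le h(a\bar x)$ for $a\in\Gamma$, with strict inequality for positive $a$. By compactness there is $\theta<1$ with $\int h(\overline{ax})\mu^n(da)\le\theta h(\bar x)$ on $V$. Iterating, $V\subset V_0$.

For (ii), by (i) for $\mu^*$ it suffices to show $E_X\cap\Rd_\ge=\{0\}$. Otherwise $E_X$ contains a positive vector, so $X$ is bounded. Since $0\le\Pi_vX_v\le Y_{|v|}$, the orbit $\Gamma x$ of a nonzero $x\in\supp X$ is bounded. It contains a positive vector, so $\Gamma$ is bounded. But then $1\le m_n(\beta)\le Cm_n(s)\to0$.
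\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $u\in\Sd\setminus E_0$. Apply Lemma \ref{lem:gauge} to $\mu^*$ and the span $V$ of $\Gamma^*u$. As $\ker h$ is a proper invariant subspace of $V$, it does not contain $u$. Normalize $h(u)=1$ and put $H_v=h(\Pi_v^*u)$.

\textsc{Step 1.} We show that there is $c>0$ with
\begin{equation}\label{eq:max}
\P(|\sk{u,X}|>ct^{1/\beta})\ge c\,\P\Big(\sup_vH_v>t\Big)\qquad\text{for all }t>0 .
\end{equation}
Let $X'$ be an independent copy of $X$. The function $\xi\mapsto\E(1\wedge|\sk{\xi,X-X'}|)$ is continuous and positive on the unit sphere of a complement of $V\cap E_X$ in $V$. Since $V\cap E_X\subset\ker h$, there is $c>0$ such that for all $\xi\in V\setminus\ker h$ and $y\in\R$,
\begin{equation}\label{eq:conc}
\P\big(|\sk{\xi,X}+y|>c\,h(\xi)^{1/\beta}\big)\ge\tfrac12\P\big(|\sk{\xi,X-X'}|>2c\,h(\xi)^{1/\beta}\big)\ge c .
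\end{equation}
Order the words by length and then lexicographically. Let $B_v\in\F_{|v|}$ be the event that $v$ is the first word with $H_v>t$. For $|v|\le n$ we have $Y_n=\Pi_vY'+Y''$, where $Y'$ is built from the variables attached to $v$ and its descendants. The vector $Y'$ has the law of $X$ and is independent of $(\Pi_v,Y'',\1_{B_v})$. By \eqref{eq:conc}, $\P(|\sk{u,Y_n}|>ct^{1/\beta},B_v)\ge c\,\P(B_v)$. Sum over $|v|\le n$ and let $n\to\infty$.

\textsc{Step 2.} We show that $\P(\sup_vH_v>t)\ge c/t$ for $t\ge1$. Call $v$ \emph{alive} if $H_w\le t$ for $w=v$ and all ancestors $w$ of $v$. Call $v$ \emph{stopped} if its parent is alive and $H_v>t$. With $D_v=\sum_iH_{vi}-H_v$, put
$$M_n:=1+\sum_{|v|<n,\ v\text{ alive}}D_v=\sum_{|v|\le n,\ v\text{ stopped}}H_v+\sum_{|v|=n,\ v\text{ alive}}H_v .$$
By harmonicity, any finite set of the variables $D_v\1\{v\text{ alive}\}$, taken in the above order, is a sequence of martingale differences. In particular $\E M_n=1$. The last sum in the display has mean at most $Ct^{1-s/\beta}m_n(s)\to0$. So $M_n$ converges in $L^1$ to $M:=\sum_{v\text{ stopped}}H_v$, and $\E M=1$.

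By \eqref{eq:gauge}, $|D_v|\le CH_v\overline W_v$, where $\overline W_v=1+\sum_i\|A_{vi}\|^\beta$ is a copy of $\overline W=1+W$, independent of $H_v$. Also by \eqref{eq:gauge}, the mean number of $v$ with $2^{-j-1}t<H_v\le2^{-j}t$ is at most $C2^j/t$. Thus, for $b\ge1$, \eqref{eq:mart} and Fatou's lemma give
$$\E\,\Phi\Big(\frac{M-1}{bt}\Big)\le C\sum_{j\ge0}\frac{2^j}t\,\E\,\Phi\Big(\frac{\overline W}{2^jb}\Big)=\frac{C\eps(b)}{bt},\qquad\eps(b):=\E\Big[\overline W\sum_{j\ge0}\Big(1\wedge\frac{\overline W}{2^jb}\Big)\Big].$$
Consequently $\E[M;M>2bt]\le C\eps(b)$. The inner sum is at most $C(1+\log\overline W)$, so (L) implies $\eps(b)\to0$ as $b\to\infty$. Fix $b$ with $C\eps(b)\le1/2$. Then $\P(M>0)\ge1/(4bt)$. Together with \eqref{eq:max}, this proves the first assertion.

\textsc{Step 3.} Suppose that $\Gamma^*u$ generates a dense convex cone. Then $u\notin E_0$. Assume that $t_k^\beta\P(\sk{u,X}>t_k)\to0$ for some $t_k\to\infty$, and put $f_k(\xi)=t_k^\beta\P(\sk{\xi,X}>2t_k)$. By \eqref{eq:jump}, $f_k(\Pi_v^*u)\to0$ in probability for each $v$. After passing to a subsequence, this holds a.s.\ for all $v$.

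The set $\{\xi:f_k(\eps\xi)\to0\text{ for some }\eps>0\}$ is a convex cone, since $f_k(\frac{\xi+\xi'}2)\le f_k(\xi)+f_k(\xi')$. It a.s.\ contains all $\Pi_v^*u$, so its closure contains $\Gamma^*u$. Being convex and dense, it equals $\Rd$. Thus it contains both $u$ and $-u$, contradicting the first assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BM}]
In case (a), Lemma \ref{lem:classical} shows that $X$ is nondegenerate and $u\notin E_0$, and we have $\sk{u,X}\ge0$. In case (b), the closed convex cone generated by $\Gamma^*u$ is invariant and spans $\Rd$. The largest subspace it contains is invariant too. So the cone is either proper, which is excluded, or equal to $\Rd$.
\end{proof}

\section{A renewal theorem}\label{sec:renewal}

In this section we assume (B), and $h$ is a harmonic gauge on $\Rd$ with kernel $V_0$. We call $F$ \emph{regular} if $F(0)=0$ and, for some $\gamma\in(0,\beta\wedge1)$,
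\begin{equation}\label{eq:reg}
|F(x)-F(y)|\le C|x-y|^\gamma(|x|+|y|)^{\beta-\gamma}.
\end{equation}
This inequality is preserved by the dilations $F\mapsto r^{-\beta}F(r\,\cdot)$. We record two facts about a regular harmonic function $F$.

First, $F$ is a function on $\Rd/V_0$. Indeed, if $x-y\in V_0$, then H\"older's inequality and (B) give
$$|F(x)-F(y)|\le C_{x,y}\Big(\int|a(x-y)|^\beta\mu^n(da)\Big)^{\gamma/\beta}\to0 .$$
In particular $|F|\le Ch$. Second, harmonicity and continuity yield a maximum principle:
\begin{equation}\label{eq:mp}
\text{if $F$ is real, $F\le ch$ and $F(x)=ch(x)$, then $F=ch$ on $\Gamma x$.}
\end{equation}

\subsection{Nonarithmetic measures}

\begin{lem}\label{lem:nonarith}
The measure $\mu$ is nonarithmetic in each of the following cases.
\begin{enumerate}[\rm(i)]
\item $\Gamma$ is irreducible, and the logarithms of the spectral radii of its proximal elements generate a dense subgroup of $\R$.
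\item $\Gamma$ is primitive, and the same holds for its positive elements.
\item $\Gamma$ contains $ra$ for some invertible $a$ and all $r$ in an open subinterval of $(0,\infty)$.
\end{enumerate}
\end{lem}

For $d\ge2$, every strongly irreducible semigroup of invertible matrices containing a proximal element satisfies (i), see \cite{GU} and \cite[Section 1]{GL}. Case (ii) is the nonarithmeticity assumption of \cite{Kesten,BM}, and (iii) follows from \textit{(id)}.

\begin{proof}
Let $F\ne0$ be harmonic, $(\beta+i\theta)$-homogeneous and H\"older on $\Sd$. It is regular, so $|F|/h$ attains its maximum. Normalize so that $|F|\le h$ and $F(z)=h(z)>0$ for some $z$. By \eqref{eq:mp} for $\operatorname{Re}F$, we have $F=h$ on $\Gamma z$. We must show that $\theta=0$.

In case (iii), $az\notin V_0$ and $r^{i\theta}F(az)=h(az)$ for an interval of $r$, so $\theta=0$.

In cases (i) and (ii), let $a\in\Gamma$ be proximal, respectively positive, with spectral radius $\lambda$. Then $(a/\lambda)^{2n}$ converges to a rank one matrix $xy^*$. We have $x\notin V_0$, and $\sk{y,z'}\ne0$ for some $z'\in\Gamma z$. In case (i) this follows from irreducibility. In case (ii) it follows from Lemma \ref{lem:classical}(i), since $x$ and $y$ are positive. Therefore
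$$1=(F/h)(a^{2n}z')=\lambda^{2in\theta}\big((F/h)(\sk{y,z'}x)+o(1)\big).$$
So $\lambda^{2i\theta}=1$ for all such $\lambda$, and $\theta=0$.
\end{proof}

\subsection{A Choquet--Deny lemma}

\begin{lem}\label{lem:CD}
If $\mu$ is nonarithmetic, every real regular harmonic function $F$ is $\beta$-homogeneous.
\end{lem}

\begin{proof}
We work on $\Rd/V_0$, where $h\asymp|\cdot|^\beta$.

\textsc{Step 1.} On every nonzero invariant subspace $V$, some $a\in\Gamma$ has spectral radius greater than $1$. To prove this we may take $V$ minimal, and we use Burnside's trace argument. The algebra spanned by $\Gamma|_V$ is then simple. The radical of the form $\tr(ab)$ on it is an ideal not containing the identity, so the form is nondegenerate. If all spectral radii were at most $1$, then $|\tr(ab)|\le d$ for $a,b\in\Gamma|_V$, and so $\Gamma|_V$ would be bounded. For $x\in V$ this would give $h(x)=\int h(ax)\mu^n(da)\le C_xm_n(s)\to0$, which is impossible.

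\textsc{Step 2.} Suppose that $F$ is not homogeneous. Then for a suitable $r_0>0$ the bounded function
$$\psi(x)=(F/h)(r_0x)-(F/h)(x),\qquad x\ne0,$$
has supremum $c>0$. The dilates $\psi(r\,\cdot)$, $r>0$, are equicontinuous on compact sets away from $0$. Let $\mathcal H$ be their closure for locally uniform convergence. For $\varphi\in\mathcal H$ we have $\varphi\le c$, and $h\varphi$ is regular and harmonic. We claim that
\begin{equation}\label{eq:ap}
\lim_{T\to\infty}\frac1T\int_0^Tw(y)\,\varphi(e^yx)\,dy=0
\end{equation}
for all $\varphi\in\mathcal H$, $x\ne0$ and Bohr almost periodic $w$.

It suffices to treat $w(y)=e^{-i\theta y}$. For $\theta=0$ the integral telescopes for dilates of $\psi$. So it is bounded uniformly in $T$ and $\varphi\in\mathcal H$. For $\theta\ne0$, the averages multiplied by $h(x)$ are harmonic in $x$ and satisfy \eqref{eq:reg} uniformly in $T$. Each limit point is $(\beta+i\theta)$-homogeneous, hence zero.

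\textsc{Step 3.} By compactness, $\varphi_0(x_0)=c$ for some $\varphi_0\in\mathcal H$ and $x_0\ne0$. By \eqref{eq:mp}, $\varphi_0=c$ on $\Gamma x_0\setminus\{0\}$. Choose $a\in\Gamma$ with spectral radius $r>1$ on the span of $\Gamma x_0$. By the Jordan decomposition there are $x\in\Gamma x_0$ and $k\ge0$ with
$$a^nx=r^nn^k\big(z(n)+o(1)\big),$$
where $z(y)$, $y\in\R$, is a real vector-valued trigonometric polynomial with no zero on $\Z$. Take integers $n_j\to\infty$ such that $z(n_j+\cdot)\to z$ uniformly. Let $\varphi\in\mathcal H$ be a limit point of $\varphi_0(r^{n_j}n_j^k\,\cdot)$. Then $\varphi(r^nz(n))=c$ for all $n\in\Z$.

By equicontinuity at $z(0)$, there is $\eps>0$ such that $\varphi(r^yz(0))\ge c/2$ whenever
$$w(y):=\big(\eps-\dist(y,\Z)-|z(y)-z(0)|\big)^+>0 .$$
The function $w$ is almost periodic, nonnegative and nonzero, so it has positive mean. After the substitution $y\mapsto y\log r$, this contradicts \eqref{eq:ap}.
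\end{proof}

\subsection{The limit of the potential}
Let $\G$ be the set of all $g:\Rd\to[0,1]$ which vanish on the unit ball and satisfy $|g(x)-g(y)|\le|x-y|^{\beta\wedge1}$. If $g\in\G$ and $\|a\|\le1$, then $g(a\,\cdot)\in\G$. Put $U_t:=t^\beta U(t\,\cdot)$. By \eqref{eq:U}, $U_t\{\|a\|>r\}\le Cr^{-\beta}$ for all $t,r>0$.

\begin{prop}\label{prop:renewal}
Assume {\rm(B)} and {\rm(L)}, and let $\mu$ be nonarithmetic. For every $g\in\G$, the functions $F_t(x):=\int g(ax)U_t(da)$ converge locally uniformly as $t\to\infty$. We denote the limit by $\hat g$.
\end{prop}

\begin{proof}
Let $\gamma=(\beta\wedge1)/2$. We have
$$|g(ax)-g(ay)|\le\|a\|^\gamma|x-y|^\gamma\1\{\|a\|(|x|+|y|)>1\}.$$
So the $F_t$ satisfy \eqref{eq:reg} uniformly in $t$. Put $g_t=t^\beta g(\cdot/t)$. Then
\begin{equation}\label{eq:poisson}
F_t(x)-\int F_t(ax)\mu^n(da)=\sum_{k<n}\int g_t(ax)\mu^k(da).
\end{equation}
Taking $n=1$, we see that every limit point of $F_t$ as $t\to\infty$ is harmonic. By Lemma \ref{lem:CD} it is $\beta$-homogeneous.

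Suppose that $F\ne F'$ are two limit points. Exchanging them if necessary, $(F-F')/h$ has a maximum $c>0$, attained at some $x_0\notin V_0$. Let $\nu_n$ be the image of $|ax_0|^\beta\mu^n(da)$ under $a\mapsto ax_0/|ax_0|$. By (B), these measures on $\Sd$ have bounded mass. Let $\nu$ be a limit point of their Ces\`aro means. Then $\int h\,d\nu=h(x_0)>0$, and
\begin{equation}\label{eq:nu}
\iint G(ax)\mu^n(da)\nu(dx)=\int G\,d\nu
\end{equation}
for all continuous $\beta$-homogeneous $G$. By \eqref{eq:mp}, $F-F'=ch$ on $\Gamma\supp\nu$.

We integrate \eqref{eq:poisson} against $\nu(dx)\,dt/t$ over $\Sd\times(0,T)$. This is allowed since $F_t(x)\le Ct^{\beta-s}|x|^s$. Using $F_t(rx)=r^\beta F_{t/r}(x)$ and \eqref{eq:nu}, the left side becomes
$$\iint|ax|^\beta\int_{T/|ax|}^TF_t\Big(\frac{ax}{|ax|}\Big)\frac{dt}t\,\mu^n(da)\nu(dx).$$
The integrand is dominated by $C(\|a\|^s+\|a\|^\beta\log^+\|a\|)$, which is $\mu^n$-integrable by (L). If $F_{T_j}\to F$, then $F_{rT_j}\to F$ for every $r>0$, by homogeneity. Along $(T_j)$ the expression thus tends to $\iint F(ax)\log|ax|\,\mu^n(da)\nu(dx)$. The same applies to $F'$.

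On the other hand, the integral of the right side of \eqref{eq:poisson} is monotone in $T$, so the two limits agree. Since $\log y\ge(1-y^{s-\beta})/(\beta-s)$, we get
$$0=\iint h(ax)\log|ax|\,\mu^n(da)\nu(dx)\ge\frac{h(x_0)-Cm_n(s)}{\beta-s}.$$
This is false for large $n$.
\end{proof}

\section{One step of the recursion}\label{sec:step}

From now on $X$ is attracting. We replace $X$ by $X-x_*$ and $Q$ by $Q+\sum_iA_ix_*-x_*$. This does not affect the tail statements in Theorems \ref{thm:main} and \ref{thm:sharp}. So $\E X=0$ if $\beta>1$, and (M) reads $\E|Q|^\beta+\E W_2^{\beta/2}<\infty$.

Write $\P_\A$, $\E_\A$ for conditioning on $\A$. Put $Z_i=A_iX_i$, $\varrho_i=\|A_i\|$, and
$$D(g,r):=g(S/r)-\sum_ig(Z_i/r),\qquad\Delta^\pm(r):=\sup_{g\in\G}\E_\A\big[D(g,r)^\pm\big].$$
The supremum may be taken over a countable dense subset of $\G$. The functions $\Delta^\pm$ are nonincreasing, because $\G$ is stable under contractions of the argument. Further, put $\eta=(s\wedge1)/4$, $\lambda(r)=\sum_i\P_\A(|Z_i|>r)$ and
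$$\Xi:=1+|Q|^\beta+W_s+W+W_2^{\beta/2}+\1\{\beta\in\{1,2\}\}\,W\log^+W .$$

\begin{lem}\label{lem:step}
Let $p\in[s,\beta]$ and $\ell\ge1$ be such that $\P(|X|>t)\le(\ell/t)^p$ for all $t>0$. Put $R=\ell\,\Xi^{1/p}$. Then for all $r>0$,
$$\Delta^+(r)\le C\,(1\wedge R/r)^{p+\eta},\qquad\Delta^-(r)\le C\lambda(r)\,(1\wedge R/r)^\eta,$$
where $C$ does not depend on $p$, $\ell$ or $\A$.
\end{lem}

\begin{proof}
\textsc{Step 1.} Let $\hat S=|Q|+\max_{j\le l}|Z_j+\dots+Z_l|$. We show that
\begin{equation}\label{eq:hatS}
\P_\A(\hat S>r)\le C(R/r)^{2\eta}.
\end{equation}
Since $|Q|\le R$, it suffices to bound $q:=\P_\A(\max_l|Z_1+\dots+Z_l|>r)$ for $r\ge R$. By scaling we may take $\ell=1$. Note that $W_p\le W_s+W\le\Xi\le r^p$.

If $\beta>2$, Kolmogorov's inequality gives $q\le CW_2/r^2\le C(R/r)^2$.

If $\beta\le2$, let $\kappa=\lceil\beta\rceil$. By Markov's inequality for $\kappa=1$, and by \eqref{eq:mart} for $\kappa=2$,
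$$q\le C\sum_i\E_\A\big[|Z_i/r|^\kappa\wedge|Z_i/r|^{\kappa-1}\big]\le\frac C{r^p}\sum_i\Big(\varrho_i^p+\int_{\varrho_i/r}^1\varrho_i^p\,y^{\kappa-p}\,\frac{dy}y\Big).$$
For $\beta<\kappa$ the integral is at most $C\varrho_i^p$, so $q\le C(R/r)^p$. For $\beta=\kappa$, we bound $\varrho_i^py^{\beta-p}$ by $\varrho_i^\beta$ when $y\le\varrho_i$, and by $\varrho_i^sy^{\beta-s}$ when $y>\varrho_i$. This gives $q\le Cr^{-p}(W_s+W+W\log r)$. As $W\log r^p\le W\log^+W+2\sqrt{Wr^p}$, we obtain $q\le C(R/r)^{p/2}$. This proves \eqref{eq:hatS}.

\textsc{Step 2.} Let $\hat S_i\le2\hat S$ be defined like $\hat S$, with $Z_i$ replaced by $0$. Put $e_i=(1\wedge\hat S_i/r)^\eta$. Given $\A$, the variable $e_i$ is independent of $Z_i$, and $\E_\A e_i\le C(1\wedge R/r)^\eta$ by \eqref{eq:hatS}. For $g\in\G$ we have $|g(S/r)-g(Z_i/r)|\le e_i$. Moreover $e_i=1$ if $|Z_j|>r$ for some $j\ne i$. It follows that, for any $\delta>0$,
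\begin{align*}
D(g,r)^-&\le\sum_i\1\{|Z_i|>r\}\,e_i,\\
D(g,r)^+&\le\sum_i\1\{|Z_i|>\delta r\}\,e_i+\1\Big\{|S|>r,\ \max_i|Z_i|\le\delta r\Big\}.
\end{align*}
The first line gives the bound for $\Delta^-$. Since $\Delta^+\le1$, we may now assume $r\ge2R$. The sum in the second line has conditional mean at most $C\delta^{-p}(R/r)^{p+\eta}$.

The remaining term is handled as in Hoffmann-J{\o}rgensen's inequality \cite{HJ}. Fix an integer $k$ with $2k\eta\ge\beta+\eta$, and let $\delta=1/(4k)$. Cut $Z_1,Z_2,\dots$ into consecutive blocks, closing a block as soon as its sum has norm above $\delta r$. On the event in question each block sum has norm at most $2\delta r$, while $|S-Q|>r/2$. So at least $k$ blocks are closed. By independence, this has conditional probability at most $\P_\A(\hat S>\delta r)^k\le C(R/r)^{2k\eta}$.
\end{proof}

When the lemma applies with $p=\beta$, integrating $\P_\A(|Z_i|>r)\le(1\wedge\ell\varrho_i/r)^\beta$ gives
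\begin{equation}\label{eq:theta}
\int_0^\infty r^{\beta-1}\lambda(r)(1\wedge R/r)^\eta dr\le C\ell^\beta\,\Theta,\qquad\Theta:=\sum_i\varrho_i^\beta\Big(1+\log\frac{\Xi}{\varrho_i^\beta}\Big).
\end{equation}
For $\eps>0$ we have $\eps W\log\Xi\le W\log^+W+\Xi^\eps$, and also $\varrho^\beta\log(1/\varrho)\le C\varrho^s$. Hence
\begin{equation}\label{eq:theta2}
\text{(L) and $\E\,\Xi^\eps<\infty$ for some $\eps>0$}\quad\Longrightarrow\quad\E\,\Theta<\infty .
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Let $g\in\G$. Since $g(x)\le|x|^s$, the integral $\int\E g(aX/t)\,U(da)$ is finite. Telescoping with \eqref{eq:SFPE} therefore gives
\begin{equation}\label{eq:implicit}
\E g(X/t)=\int\sigma(a/t)\,U(da),\qquad\sigma(a):=\E\Big[g(aS)-\sum_ig(aZ_i)\Big].
\end{equation}
The expression in brackets equals $D(g',1/\|a\|)$, where $g'=g(a\,\cdot/\|a\|)\in\G$.

\begin{prop}\label{prop:upper}
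If {\rm(B)} holds and $\E\,\Xi<\infty$, then $\sup_tt^\beta\P(|X|>t)<\infty$.
\end{prop}

\begin{proof}
For $p\in[s,\beta)$, the number $K_p:=1\vee\sup_tt^p\P(|X|>t)$ is finite. Apply \eqref{eq:implicit} with $g(x)=1\wedge(|x|-1)^+$. By \eqref{eq:U} and the monotonicity of $\Delta^+$,
$$\P(|X|>2t)\le\int\E\Delta^+(t/\|a\|)\,U(da)\le Ct^{-p}\,\E J_p,\qquad J_p:=\int_0^\infty r^{p-1}\Delta^+(r)\,dr .$$
So $K_p\le1+C\,\E J_p$, with $C$ independent of $p$.

Lemma \ref{lem:step} with $\ell^p=K_p$ gives $J_p\le CK_p\,\Xi$. The same lemma, used with one fixed exponent $p_1>\beta-\eta$, shows that $\sup_pJ_p<\infty$ a.s. If $K_p\to\infty$ along a sequence of exponents, dominated convergence would yield
$$1\le K_p^{-1}+C\,\E[J_p/K_p]\to0 .$$
Hence $\sup_pK_p<\infty$. Let $p\uparrow\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (L) and (M), $\E\,\Xi<\infty$. So $\P(|X|>t)\asymp t^{-\beta}$ follows from Theorem \ref{thm:lower} and Proposition \ref{prop:upper}.

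Now Lemma \ref{lem:step} applies with $p=\beta$. Put $\Delta=\E(\Delta^++\Delta^-)$. By that lemma, \eqref{eq:theta} and \eqref{eq:theta2}, we have $\int_0^\infty r^{\beta-1}\Delta(r)dr<\infty$. By monotonicity,
\begin{equation}\label{eq:dri}
\sum_{j\in\Z}2^{j\beta}\Delta(2^j)<\infty,\qquad\text{while}\qquad\E\Big|g(aS)-\sum_ig(aZ_i)\Big|\le\Delta(1/\|a\|).
\end{equation}

Let $\mu$ be nonarithmetic and $g\in\G$. Any sequence $t\to\infty$ has a subsequence along which $U_t$ converges vaguely on the nonzero matrices, say to $U'$. The function $\sigma$ is continuous. The shell $\{2^{-j-1}<\|a\|\le2^{-j}\}$ has mass at most $C2^{j\beta}$ under $U'$ and under each $U_t$. So \eqref{eq:implicit} and \eqref{eq:dri} give $t^\beta\E g(X/t)\to\int\sigma\,dU'$ along the subsequence. By Proposition \ref{prop:renewal}, $\int g(ax)U'(da)=\hat g(x)$ for every such $U'$. Fubini's theorem, justified by \eqref{eq:dri}, shows that the limit does not depend on the subsequence:
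\begin{equation}\label{eq:goldie}
\lim_{t\to\infty}t^\beta\,\E g(X/t)=\E\Big[\hat g(S)-\sum_i\hat g(A_iX_i)\Big].
\end{equation}

By scaling and linearity, the limit exists for all bounded Lipschitz $g$ vanishing near $0$. Together with the upper tail bound, this gives the asserted convergence to a homogeneous measure $\Lambda$. By homogeneity, the sets $\Sd$ and $\{x:\sk{u,x}=1\}$ are $\Lambda$-null, so the stated limits exist.

Theorem \ref{thm:lower} gives $K(u)+K(-u)>0$ for $u\notin E_0$; in particular $\Lambda\ne0$. For $u\in E_0\cap\Sd$, take $g(x)=1\wedge(|\sk{u,x}|-1)^+$. Then $\hat g(x)\le\lim_tt^\beta U\{|a^*u||x|>t\}=0$, and \eqref{eq:goldie} gives $K(u)=K(-u)=0$.
\end{proof}

\section{Necessity of the conditions}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. In both parts $\P(|X|>t)\le Ct^{-\beta}$. In (a) this is assumed, and it implies that $X$ is attracting. In (b) it follows from Lemma \ref{lem:classical} and Proposition \ref{prop:upper}, because (M) gives $\E\,\Xi<\infty$ when $\beta\notin\{1,2\}$. We use Lemma \ref{lem:step} with $p=\beta$ and a fixed $\ell$, so that $R^\beta=\ell^\beta\Xi$.

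\subsection{Necessity of (B)}
Put $k_p(\xi)=(\beta-p)\E|\sk{\xi,X}|^p$. Then $k_p(\xi)\le C|\xi|^p$, and $k_p^{1/(p\vee1)}$ is subadditive. So $k_p$ converges to a gauge $k$ along some sequence $p\uparrow\beta$. By Theorem \ref{thm:lower}, $\ker k\subset E_0$, whence $\dist(\cdot,E_0)^\beta\le Ck$.

Integrate the two-sided form of \eqref{eq:jump} against $(\beta-p)pt^{p-1}dt$ over $t>\tau_n$, and let $p\uparrow\beta$. The range $t\le\tau_n$ contributes nothing in the limit. By Fatou's lemma,
$$\int k(a^*u)\mu^n(da)\le2^{\beta+1}k(u)\qquad\text{for all $n$ and }u\in\Sd .$$
Lemma \ref{lem:U}, applied to $\mu^*$, now gives (B).

\subsection{A balance identity}
From here on $\Gamma$ is irreducible. Take a harmonic gauge with $c|x|^\beta\le h(x)\le|x|^\beta$. Then $g:=1\wedge(h^{1/(\beta\vee1)}-1)^+$ belongs to $\G$. Define
$$h_T(x):=c_0\int_0^Tg(x/r)\,r^{\beta-1}dr,$$
with $c_0$ chosen so that $h_\infty=h$. Then $h_T(x)\asymp(|x|\wedge T)^\beta$, and $h_T(x)=h(x)$ for $|x|\le T$.

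Below, $O(1)$ is uniform in $T$. The tail bound and harmonicity give
$$\E h_T(S)=\E[h(X);|X|\le T]+O(1)=\E\sum_ih(Z_i)\1\{|X_i|\le T\}+O(1).$$
Also
$$\E\sum_ih_T(Z_i)\1\{|X_i|>T\}\le CT^{\beta-s}\,\E W_s\,\E[|X|^s;|X|>T]=O(1).$$
Hence $\E[h_T(S)-\sum_ih_T(Z_i)]=I_T+O(1)$, where
$$I_T:=\E\sum_i(h-h_T)(Z_i)\1\{|X_i|\le T\}\ge0 .$$
Splitting the integral defining $h_T$ at $R\wedge T$, we obtain
\begin{equation}\label{eq:balance}
\E h_{R\wedge T}(S)+c_0\,\E\int_{R\wedge T}^TD(g,r)r^{\beta-1}dr=I_T+\E\sum_ih_{R\wedge T}(Z_i)+O(1).
\end{equation}
All terms are finite for fixed $T$. By Lemma \ref{lem:step} and the bound $\lambda(r)\le CWr^{-\beta}$, the second term on the left lies between $-C\,\E W$ and $C\,\E\,\Xi$.

\subsection{Necessity of (M)}
Assume (L), so that $\Xi_0:=1+W_s+W+W\log^+W$ is integrable. We claim that, for $C_1$ large,
\begin{equation}\label{eq:anti}
\P_\A(|S|>cR)\ge c\qquad\text{on }\{\Xi>C_1\Xi_0\}.
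\end{equation}
If $\beta\le2$, then $\Xi\le2\Xi_0+|Q|^\beta$, so $|Q|^\beta\ge\Xi/2$ on this event. Estimate \eqref{eq:hatS}, applied with $Q=0$, gives $\P_\A(|S-Q|>|Q|/2)\le1/2$ there, provided $C_1$ is large.

If $\beta>2$, then $|Q|^2+W_2\asymp R^2$ on this event. The covariance matrix of $X$ is nonsingular, so $\E_\A|S|^2\ge c(|Q|^2+W_2)$. The Marcinkiewicz--Zygmund inequality gives $\E_\A|S|^s\le C(|Q|^2+W_2)^{s/2}$. As $s>2$, \eqref{eq:anti} follows from the Paley--Zygmund inequality.

Since $\E|S|^s<\infty$, \eqref{eq:anti} implies $\E\,\Xi^{s/\beta}<\infty$. By \eqref{eq:theta} and \eqref{eq:theta2}, $\E\sum_ih_R(Z_i)\le C\,\E\,\Theta<\infty$. Moreover,
$$I_T\le\E\sum_i\varrho_i^\beta|X_i|^\beta\1\{T/\varrho_i<|X_i|\le T\}\le C\,\E\sum_i\varrho_i^\beta(1+\log^+\varrho_i)<\infty .$$
Letting $T\to\infty$ in \eqref{eq:balance}, we find $\E h_R(S)<\infty$. By \eqref{eq:anti} again, $\E\,\Xi<\infty$. This gives (M) and completes the proof of (a).

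\subsection{Necessity of (L)}
In the setting of (b), suppose that $\P(|X|>t)\ge ct^{-\beta}$ for $t\ge1$. We shall deduce (L). First we show that
\begin{equation}\label{eq:unif}
\P(|aX|>r)\ge c\,(\|a\|/r)^\beta\qquad\text{for all matrices $a\neq0$ and all }r\ge\|a\| .
\end{equation}
Fix $u_0\in\Sd$. By irreducibility, $\Gamma^*u_0$ contains a basis. So there are a neighbourhood $O$ of $u_0$ in $\Sd$, open sets $O_1,\dots,O_d$ meeting $\Gamma$, and $\eps>0$, such that
$$\max_j|\sk{a_j^*u,x}|\ge\eps|x|\qquad\text{for all }u\in O,\ a_j\in O_j,\ x\in\Rd .$$
For each $u\in O$ and $t\ge1$ there is thus an index $j$ with $\inf_{a\in O_j}\P(|\sk{a^*u,X}|>2t)\ge ct^{-\beta}$. Choose words $v_j$ with $\P(\Pi_{v_j}\in O_j)>0$. By \eqref{eq:jump},
$$\P(|\sk{u,X}|>t)\ge ct^{-\beta}\min_j\P(\Pi_{v_j}\in O_j,\ \tau_{|v_j|}<t).$$
By compactness of $\Sd$ and monotonicity in $t$, we get $\P(|\sk{u,X}|>t)\ge ct^{-\beta}$ for all $u\in\Sd$ and $t\ge1$. This implies \eqref{eq:unif}.

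Since $\E\,\Xi<\infty$, the left side of \eqref{eq:balance} is bounded above. Therefore $\sup_TI_T<\infty$ and $\E\sum_ih_R(Z_i)<\infty$. By \eqref{eq:unif},
$$\E_\A h_R(Z_i)\ge c\int_{\varrho_i}^Rr^{\beta-1}(\varrho_i/r)^\beta dr\ge c\,\varrho_i^\beta\log(\Xi/\varrho_i^\beta).$$
So $\E\sum_i\varrho_i^\beta\log(\Xi/\varrho_i^\beta)<\infty$.

Next, $(h-h_T)(x)\ge c\,(|x|^\beta-(C_2T)^\beta)^+$ for some $C_2\ge1$. If $C_2<\varrho_i\le T$, then \eqref{eq:unif} and the upper tail bound give
\begin{align*}
\E_\A\big[(h-h_T)(Z_i);|X_i|\le T\big]&\ge c\int_{C_2T}^{\varrho_iT}r^{\beta-1}\big(\P_\A(|Z_i|>r)-\P(|X|>T)\big)dr\\
&\ge c\,\varrho_i^\beta\log\varrho_i-C\varrho_i^\beta .
\end{align*}
By Fatou's lemma, $\E\sum_i\varrho_i^\beta\log^+\varrho_i^\beta<\infty$. Adding the two finite sums, $\E\,W\log\Xi<\infty$. As $\Xi\ge1\vee W$, condition (L) holds. This proves (b). \qed

\end{document}
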